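\documentclass{article}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Circ}{\operatorname{Circ}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ec}{\mathrm{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}[section]

\title{The strong Szeg\H{o} limit theorem for permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

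\begin{document}
\maketitle

\begin{abstract}
\noindent We study the permanent $P_n(f)$ of the $n\times n$ Toeplitz matrix with a positive symbol $f$. We prove that $P_n(f)\sim \Ec\,\G^n$, with positive constants $\Ec$ and $\G$, for every Lipschitz symbol. More generally, this holds when the modulus of continuity $\omega$ of $f$ satisfies Osgood's condition $\int_0 dt/\omega(t)=\infty$ and is within a power of a logarithm of the Lipschitz modulus. Osgood's condition cannot be weakened: for any modulus which violates it, we construct a symbol for which $P_n(f)/\G^n\to0$. These symbols belong to $H^{1/2}$, so Ibragimov's theorem for determinants is false for permanents. The proofs use a representation of $P_n(f)$ as the partition function of a chain of complex spins. The positive result follows from an iterated bound on the magnetization, and the counterexamples come from Bose--Einstein condensation.
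\end{abstract}

\medskip
{\bf Keywords:} permanents; Toeplitz matrices; strong Szeg\H{o} theorem; long-range spin chains.

\medskip
{\bf Mathematics Subject Classification.} 15A15, 47B35, 60G15, 82B20

\section{Introduction}

Let $f$ be a positive continuous function on $\R/2\pi\Z$ with Fourier coefficients $\widehat f_k$, and let $T_n(f)=(\widehat f_{x-y})_{x,y=1}^n$. The strong Szeg\H{o} limit theorem states that, as $n\to\infty$,
\begin{equation}\label{Szego}
\det T_n(f)\sim \exp\Big(n\,\widehat{(\log f)}_0+\sum_{k\ge1}k\,\big|\widehat{(\log f)}_k\big|^2\Big).
\end{equation}
Szeg\H{o} proved this for $f\in C^{1+\epsilon}$, \cite{Szego}. Ibragimov showed that it suffices to have $f\in H^{1/2}$, that is $\sum|k||\widehat f_k|^2<\infty$, \cite{Ibragimov}. This covers all H\"older exponents above $1/2$. We refer to \cite{DIK} for the history of the subject. In this article, we consider instead the permanent
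\begin{equation}\label{P}
P_n(f)=\per T_n(f)=\sum_{\pi\in\mathfrak S_n}\prod_{x=1}^n\widehat f_{x-\pi(x)} .
\end{equation}
It equals the moment $\E|\phi_1\cdots\phi_n|^2$ of the stationary complex Gaussian sequence with spectral density $f$. It is also the squared norm of the state of $n$ bosons which occupy $n$ consecutive translates of one orbital.

Toeplitz and circulant permanents have been studied for a long time in connection with permutations with restricted positions. For band matrices they satisfy linear recurrences, see \cite{MSS,Minc,Schwartz} and the recent work \cite{AK}, but the order of these recurrences grows exponentially with the bandwidth. Li and Schmidt studied the exponential growth rate for finitely supported non-negative coefficients on amenable groups, \cite{LS}. Kocharovsky, Kocharovsky and Tarasov were led to circulant permanents by the Ising model and raised the question of a counterpart of Szeg\H{o}'s theorems for permanents, \cite{KKT}; see also \cite{KKMT}. We are not aware of any result of the form \eqref{Szego} for the permanents of a general class of symbols.

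We answer this question for positive symbols. The existence of a growth rate $\G(f)$ is an easy consequence of an inequality of Lieb, so the problem is to decide when $P_n(f)/\G(f)^n$ has a positive limit. For determinants, the second order term is a local effect of cutting the matrix in two, and it is quadratic in $\log f$ because all higher cumulants cancel, \cite{Kac,Soshnikov,BD}. For permanents there is no such cancellation, and even locality can fail. We show that the borderline is not Ibragimov's condition but Osgood's condition on the modulus of continuity.

The results are stated in section~\ref{sect:results}. Section~\ref{sect:background} introduces the spin chain behind \eqref{P} and compares our method with earlier work in statistical mechanics. The counterexamples are constructed in section~\ref{sect:examples}, and the positive results are proved in section~\ref{sect:proofs}. The appendix contains the elementary proof of the first order asymptotics.

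\section{Main results}\label{sect:results}

Let $\theta_k=2\pi k/N$ for $k=0,\dots,N-1$. We denote by $\Circ_N(f)$ the circulant matrix with eigenvalues $f(\theta_k)$ and eigenvectors $e_k=N^{-1/2}(e^{-i\theta_kx})_{x=1}^N$.

\begin{proposition}\label{thm:first}
For any positive continuous $f$, there is a number $\G(f)\in[\min f,\max f]$ such that
\[
\G(f)=\sup_{n\ge1}P_n(f)^{1/n}=\lim_{n\to\infty}P_n(f)^{1/n}=\lim_{N\to\infty}\big(\per\Circ_N(f)\big)^{1/N}.
\]
\end{proposition}

\proof Appendix~\ref{A:first}. \qed

\medskip
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$. We write $f\in C^\omega$ if $|f(\theta)-f(\theta')|\le C\omega(|\theta-\theta'|)$ for some constant $C$. Osgood's condition is
\begin{equation}\label{Osgood}
\int_0^1\frac{dt}{\omega(t)}=\infty .
\end{equation}

\begin{theorem}\label{thm:strong}
Let $\omega$ be a modulus which satisfies \eqref{Osgood}, and suppose that for some $\gamma\ge1$,
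\begin{equation}\label{polylog}
\omega(t)=O\big(t\,|\log t|^\gamma\big)\qquad\text{as }t\to0 .
\end{equation}
Then, for every positive $f\in C^\omega$, there is a constant $\Ec(f)\in(0,1]$ such that
\begin{equation}\label{strong}
\lim_{n\to\infty}\frac{P_n(f)}{\G(f)^n}=\Ec(f).
\end{equation}
In particular, \eqref{strong} holds for all positive Lipschitz symbols.
\end{theorem}

\proof Section~\ref{sect:strong}. \qed

\begin{theorem}\label{thm:counter}
Let $\omega$ be any modulus for which \eqref{Osgood} fails. Then there is a positive even function $f\in C^\omega\cap C^{2/3}\subset H^{1/2}$ such that $P_n(f)/\G(f)^n\to0$. If $t^{-2/3}\omega(t)$ is non-decreasing, there is also $c>0$ such that for large $n$,
\[
P_n(f)\le \G(f)^n\,e^{-c\,n\,\omega(1/n)} .
\]
\end{theorem}

\proof Section~\ref{sect:counter}. \qed

\medskip
For instance, there are positive symbols of any H\"older class $C^\alpha$ with $2/3\le\alpha<1$ whose determinants obey \eqref{Szego}, while $P_n(f)/\G(f)^n\le\exp(-cn^{1-\alpha})$. Together, the two theorems give an exact criterion.

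\begin{corollary}
Let $\omega$ be a modulus which satisfies \eqref{polylog}. The ratio $P_n(f)/\G(f)^n$ has a positive limit for all positive $f\in C^\omega$ if and only if \eqref{Osgood} holds. If $\omega(t)=t|\log t|^a$ near $0$ with $a\ge0$, this is the case if and only if $a\le1$.
\end{corollary}

\begin{remark}
We do not obtain closed formulae for the two constants. They are given by proposition~\ref{thm:first} and by $\Ec(f)=\lim P_n(f)^2/P_{2n}(f)$. We also do not treat symbols which vanish or take complex values.
\end{remark}

The main step towards theorem~\ref{thm:strong} is an estimate for spin chains which does not use the Toeplitz structure. It is convenient to label the sites by $\Z+\frac12$. An \emph{interval} is a finite set of consecutive sites, and $\Pi_D$ is the coordinate projection onto a set $D$ of sites. We write $|v|$ for the Euclidean norm of a vector and $\|B\|$ for the operator norm of a matrix. Given a positive definite matrix $J$ indexed by an interval $\Lambda$ and a field $u\in\C^\Lambda$, we define a probability measure on $\C^\Lambda$ by
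\begin{equation}\label{nu}
d\nu_{J,u}=\frac1{Z(J,u)}\,e^{-\langle\phi,J\phi\rangle+\Re\langle u,\phi\rangle}\prod_{x\in\Lambda}|\phi_x|^2\frac{d^2\phi_x}{\pi}.
\end{equation}
The corresponding expectation is $\E_{J,u}$. We omit $u$ from the notation when it is zero.

\begin{definition}\label{class}
Let $b,\gamma\ge1$ and let $K=(K_j)_{j\ge0}$ be a non-decreasing sequence with $1\le K_j\le b(j+1)^\gamma$. The class $\M(b,K)$ consists of the Hermitian matrices $J$, indexed by any interval, such that $b^{-1}\le J\le b$ and, for all $j\ge0$ and all sets $D,D'$,
\begin{equation}\label{QL}
\|\Pi_DJ\Pi_{D'}\|\le K_j2^{-j}\qquad\text{if }\dist(D,D')\ge2^j .
\end{equation}
Its \emph{magnetization} in a field of strength $h$ is
\[
m(h)=\sup\big\{|\E_{J,u}\phi_x| :\ J\in\M(b,K),\ \|u\|_\infty\le h,\ x\in\Lambda\big\}.
\]
\end{definition}

\begin{theorem}\label{thm:mag}
If $\sum_j1/K_j=\infty$, there is a constant $C$ such that $m(2^{-p})\le C\,2^{-p^{1/3}}$ for all integers $p\ge1$.
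\end{theorem}

\proof Section~\ref{sect:mag}. \qed

\section{Background and discussion}\label{sect:background}

\subsection{Permanents and Gaussian integrals}

We need three classical facts about positive definite matrices. The first is Wick's formula, which in the notation \eqref{nu} reads
\begin{equation}\label{Wick}
\per A=\frac{Z(A^{-1})}{\det A}.
\end{equation}
The second is monotonicity:
\begin{equation}\label{monotone}
0\le A\le A'\quad\Longrightarrow\quad\per A\le\per A'.
\end{equation}
It holds because $\per A=\langle s,A^{\otimes n}s\rangle$ for a fixed unit tensor $s$. The third is Lieb's inequality, \cite{Lieb}: for a positive semi-definite block matrix,
\begin{equation}\label{Lieb}
\per\begin{pmatrix}A&B\\B^*&A'\end{pmatrix}\ge\per A\,\per A'.
\end{equation}
We will also use a virial identity. Rescale the variable $\phi_x$ by a factor $t$ in the integral $Z(J,u)$. The Jacobian and the weight $|\phi_x|^2$ together produce $t^4$, and differentiating at $t=1$ gives
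\begin{equation}\label{virial}
\E_{J,u}\Re\big(\overline{\phi_x}(J\phi)_x\big)=2+\tfrac12\E_{J,u}\Re(\overline{u_x}\phi_x).
\end{equation}

\subsection{Spin chains with a continuous symmetry}

By \eqref{Wick}, $P_n(f)$ is essentially the partition function of a rotation invariant chain with coupling matrix $T_n(f)^{-1}$. When $\sum_r r|J_{0r}|<\infty$, the two halves of such a chain interact through a bounded energy, and the classical theory of one-dimensional systems is available, \cite{Ruelle68,COPP,BLP}. We expect that it would give \eqref{strong} for sufficiently smooth symbols. It does not cover theorem~\ref{thm:strong}. Already for Lipschitz symbols, the couplings have arbitrary phases, the series above may diverge, and the energy across a cut is unbounded.

Condition \eqref{Osgood} plays the role of the recurrence condition which rules out the breaking of a continuous symmetry, see \cite{BPK}, and \cite{Bruno} for oscillating couplings. The absence of symmetry breaking is not enough here, because we need a rate. The complex rotations of McBryan and Spencer, \cite{MS,GV}, suggest a bound of the form $m(2^{-p})\le C\exp(-c\sum_{i\le p}1/K_i)$. This can decay arbitrarily slowly, whereas we need it to beat $K_p$.

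We improve on it by iteration. If the magnetization is already known to be small, then the couplings at larger scales are screened (lemma~\ref{thm:screen}), and the next rotation is cheaper (lemma~\ref{thm:step}). The idea that an effective long-range coupling is proportional to a power of the order parameter goes back to Thouless, \cite{Thouless}.

In the opposite direction, we rely on the infrared bound of Fr\"ohlich, Israel, Lieb and Simon, \cite{FILS}; see also \cite{Biskup}. It is valid for an arbitrary single-site measure, and we use the following special case.

\begin{theorem}[\cite{FILS}]\label{thm:IR}
Let $V(\theta)=V(0)+2\sum_{r\ge1}c_r(1-\cos r\theta)$, where $V(0)>0$, $\sum c_r<\infty$ and $c_r=\int_{(0,1)}\rho^r\,d\varpi(\rho)$ for a non-zero positive measure $\varpi$. If $N$ is even and $k\ne0$, then
\[
\E_{\Circ_N(V)}|\langle e_k,\phi\rangle|^2\le\frac1{V(\theta_k)-V(0)} .
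\]
\end{theorem}

The hypothesis on $c_r$ ensures reflection positivity. Indeed, for $1\le x,y\le N/2$, the periodized coupling between $x$ and the reflected site $1-y$ is $\int(\rho^{x+y-1}+\rho^{N+1-x-y})(1-\rho^N)^{-1}d\varpi$, and this is a positive semi-definite kernel.

\section{Examples}\label{sect:examples}

\subsection{Tridiagonal matrices}

Let $f(\theta)=1+2a\cos\theta$ with $|a|<1/2$. Expanding along the last row gives $P_n=P_{n-1}+a^2P_{n-2}$ with $P_0=P_1=1$. Hence
\[
\G(f)=\frac{1+\sqrt{1+4a^2}}2,\qquad\Ec(f)=\frac{\G(f)}{\sqrt{1+4a^2}} .
\]
In contrast with the determinant, $\G(f)$ exceeds the mean of $f$ and $\Ec(f)<1$ when $a\ne0$.

\subsection{Condensation: proof of theorem~\ref{thm:counter}}\label{sect:counter}

We construct a symbol with a cusp at its maximum. A positive fraction of the mass of $\phi$ then lies in a single Fourier mode. As a result, $\G(f)$ is sensitive to perturbations of $f$ which are too narrow to affect $P_n(f)$.

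\medskip\noindent\emph{The symbol.}
The sequence $K_j=2^j\omega(2^{-j})$ is non-decreasing by concavity, and $\sum1/K_j<\infty$ because \eqref{Osgood} fails. We regularize it by setting
\[
L_j=\min_{0\le i\le j}2^{(j-i)/3}K_i,\qquad w_j=2^{-j}L_j .
\]
Then $L_j\le K_j$ and $L_j\le L_{j+1}\le2^{1/3}L_j$. Since $1/L_j\le\sum_{i\le j}2^{-(j-i)/3}/K_i$, we have $\sum1/L_j<\infty$, and in particular $L_j\to\infty$. Define
\[
F_j(\theta)=\frac1{1+4^j(2-2\cos\theta)},\qquad U(\theta)=\sum_{j\ge0}w_j\big(1-F_j(\theta)\big).
\]
The function $U$ is even and increases on $[0,\pi]$, where $1-F_j(\theta)\asymp\min(1,4^j\theta^2)$. Since $w_j/2\le w_{j+1}\le2^{-2/3}w_j$, it follows that $U(\theta)\asymp w_j$ for $2^{-j-1}\le\theta\le2^{-j}$. Therefore
\[
\mathcal I=\frac1\pi\int_0^\pi\frac{d\theta}{U(\theta)}<\infty .
\]
Moreover, $-F_j'=F_j(1-F_j)\cot(\theta/2)$, so that $0\le U'(\theta)\le2U(\theta)/\theta$ on $(0,\pi]$. Hence $|U'|\le CL_j$ for $2^{-j}\le|\theta|\le\pi$, while $U\le Cw_j$ for $|\theta|\le2^{-j}$. This shows that
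\[
|U(\theta)-U(\theta')|\le Cw_j\le C\min\big(\omega(2^{-j}),L_02^{-2j/3}\big)\qquad\text{if }|\theta-\theta'|\le2^{-j}.
\]
We set $\lambda=1/(4\mathcal I)$ and $f=1/(\lambda+2U)$. This is a positive even function in $C^\omega\cap C^{2/3}$.

\medskip\noindent\emph{The effect of a narrow perturbation on $\G$.}
Take $j$ so large that $w_j\le\lambda$. For $t\in[0,1]$, let
\[
V_t=\lambda+2U+tw_jF_j,\qquad f_j=1/V_1 .
\]
Then $V_t(0)\le2\lambda$, and $V_t-V_t(0)=2U-tw_j(1-F_j)\ge U$ is a combination of the functions $1-F_i$ with positive coefficients. Each $F_i$ is a multiple of a Poisson kernel, so theorem~\ref{thm:IR} applies to $V_t$.

Let $N$ be even and $n_k=\E_{\Circ_N(V_t)}|\langle e_k,\phi\rangle|^2$. Summing \eqref{virial} over $x$ and using the infrared bound, we get
\[
2N=\sum_kV_t(\theta_k)n_k\le V_t(0)n_0+\sum_{k\ne0}\Big(1+\frac{V_t(0)}{U(\theta_k)}\Big)\le2\lambda n_0+N+2\lambda N\mathcal I .
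\]
In the last step, we bounded the Riemann sum by the integral, using the monotonicity of $U$. Since $2\lambda\mathcal I=1/2$, we obtain $n_0\ge\mathcal IN$. By \eqref{Wick},
\[
\frac d{dt}\log\per\Circ_N(1/V_t)=w_j\sum_kF_j(\theta_k)\Big(\frac1{V_t(\theta_k)}-n_k\Big)\le-\mathcal INw_j+\frac{w_j}\lambda\sum_kF_j(\theta_k).
\]
We integrate over $t$, divide by $N$ and let $N\to\infty$. As $\int F_j\,d\theta\le C2^{-j}$, proposition~\ref{thm:first} shows that for large $j$,
\begin{equation}\label{drop}
\log\G(f_j)\le\log\G(f)-\mathcal Iw_j/2 .
\end{equation}

\noindent\emph{The effect on $P_n$.}
We have $0\le f-f_j\le\lambda^{-2}w_jF_j$. So $T_n(f)-T_n(f_j)$ is positive semi-definite, with trace at most $Cnw_j2^{-j}$. The symbols $f_j$ are uniformly bounded below, hence $T_n(f)\le(1+C'nw_j2^{-j})T_n(f_j)$. Combining \eqref{monotone}, the bound $P_n(f_j)\le\G(f_j)^n$ and \eqref{drop}, we obtain
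\[
\log\frac{P_n(f)}{\G(f)^n}\le nw_j\big(C'n2^{-j}-\mathcal I/2\big).
\]
Choose the smallest $j$ such that $C'n2^{-j}\le\mathcal I/4$. Then $2^j\asymp n$ and the right-hand side is at most $-cL_j$, which tends to $-\infty$. If $t^{-2/3}\omega(t)$ is non-decreasing, then $L_j=K_j\asymp n\omega(1/n)$. This completes the proof. \qed

\section{Proofs of the main results}\label{sect:proofs}

In sections \ref{sect:moments}--\ref{sect:mag}, we fix a class $\M=\M(b,K)$. All constants depend only on $b$, $\gamma$ and $K$. Vectors and matrices are extended by zero outside $\Lambda$.

\subsection{Whitney pairs and moment bounds}\label{sect:moments}

A dyadic interval of generation $j\ge0$ is the set of the $2^j$ sites in $(k2^j,(k+1)2^j)$, for some $k\in\Z$. Two dyadic intervals of the same generation form a \emph{Whitney pair} if their parents are adjacent but they are not. We also count two adjacent single sites as a Whitney pair. The following properties are immediate.
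\begin{itemize}
\item For any sites $x\ne y$, there is exactly one Whitney pair $(D,D')$ with $x\in D$ and $y\in D'$.
\item The members of a pair of generation $j$ are at distance at least $2^j$, and they lie in a common interval of $2^{j+2}$ sites.
\item Each dyadic interval has at most five partners.
\end{itemize}
We will repeatedly use a simple bound. Let $B$ be a matrix supported on $D\times D'$, and let $a$ be a real function whose oscillation on $D\cup D'$ is at most $\sigma$. After subtracting a constant, $|a|\le\sigma/2$ on this set, so that the iterated commutators of $\operatorname{diag}(a)$ with $B$ satisfy
\begin{equation}\label{ad}
\big\|\big((a_x-a_y)^kB_{xy}\big)\big\|\le\sigma^k\|B\|,\qquad k\ge0 .
\end{equation}

For an interval $I$, let $J^I=\Pi_IJ\Pi_I+(1-\Pi_I)J(1-\Pi_I)$. If $J\in\M$, then $J^I\in\M$. Moreover, $J+t(J-J^I)\in\M(2b,2K)$ for $-1\le t\le t_0:=1/(2b^2)$.

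The first item of the next lemma is a superstability estimate in the spirit of \cite{Ruelle76}.

\begin{lemma}\label{thm:moments}
There are constants $M\ge1$ and $C$ such that the following holds for $J\in\M$ and $\|u\|_\infty\le1$.
\begin{enumerate}
\item[(a)] $\E_{J,u}|\phi_x|^2\le M^2$ for all $x$. In particular, $m(1)\le M$.
\item[(b)] If $0\le t_x\le1/(2b)$ for all $x$, then $\log\E_{J,u}\exp(\sum t_x|\phi_x|^2)\le C\sum t_x$.
\item[(c)] For all $v\in\C^\Lambda$, $\log\E_{J,u}\,e^{\Re\langle v,\phi\rangle}\le C\sum(|v_x|+|v_x|^2)$.
\item[(d)] If $I$ is an interval with $|I|\le2^s$ and $-1\le t\le t_0$, then
\[
\big|\log Z\big(J+t(J-J^I),u\big)-\log Z(J,u)\big|\le C(s+1)^{\gamma+1}.
\]
\end{enumerate}
\end{lemma}

\proof
(a) Let $\psi_y=(1+|y-x|/L)^{-3/4}$, which we also view as a diagonal matrix. On a Whitney pair of generation $j$, the oscillation $\sigma$ of $\log\psi$ satisfies $e^\sigma-1\le(2^{j+2}/L)^{3/4}$. We apply \eqref{QL} and \eqref{ad} to each pair, and Schur's test within each generation. This gives
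\[
\|\psi J\psi^{-1}-J\|\le5\sum_{j\ge0}(2^{j+2}/L)^{3/4}K_j2^{-j}\le\frac1{2b}
\]
if the constant $L$ is large enough. Hence $\Re\langle\psi^2\phi,J\phi\rangle\ge|\psi\phi|^2/(2b)$. Let $S=\sum_y\psi_y^2\le CL$. Summing \eqref{virial} against $\psi_y^2$, we obtain
\[
\frac1{2b}\E_{J,u}|\psi\phi|^2\le2S+\frac12\big(S\,\E_{J,u}|\psi\phi|^2\big)^{1/2}.
\]
So $\E_{J,u}|\psi\phi|^2$ is bounded by a constant, and $\psi_x=1$.

(b) Differentiate $\log Z(J-\xi\operatorname{diag}(t),u)$ with respect to $\xi\in[0,1]$, and apply (a) to the class $\M(2b,2K)$.

(c) For $v_x\ne0$, use $|v_x\phi_x|\le t_x|\phi_x|^2+|v_x|^2/(4t_x)$ with $t_x=\min(|v_x|,1/(2b))$, and apply (b).

(d) The derivative in $t$ is the expectation of $-2\Re\langle\phi,\Pi_IJ(1-\Pi_I)\phi\rangle$ under a measure to which (a) applies. In each generation $j$, only a bounded number of Whitney pairs have $D\cap I\ne\emptyset$ and $D'\setminus I\ne\emptyset$. Each of them contributes at most $CK_j2^{-j}(|D\cap I||D'|)^{1/2}$. The total is at most $C\sum_jK_j\min(1,2^{(s-j)/2})\le C(s+1)^{\gamma+1}$. \qed

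\subsection{Screening of the couplings}

For $\tau\ge1$ and a real random variable $X$, let
\[
\|X\|_\tau=\inf\big\{c>0:\ \E e^{\tau X/c}\le e^\tau\text{ and }\E e^{-\tau X/c}\le e^\tau\big\}.
\]
By H\"older's inequality, this is a seminorm. By Jensen's inequality, $\E|X|\le2\|X\|_1$ and
\begin{align}
\log\E e^{\pm\lambda X}\le\tau'\text{ with }\lambda>0,\ \tau'\ge\tau\quad&\Longrightarrow\quad\|X\|_\tau\le\tau'/\lambda,\label{norm1}\\
\|X\|_\tau\le\tau\quad&\Longrightarrow\quad\log\E e^{\pm X}\le\tau .\label{norm2}
\end{align}

\begin{lemma}\label{thm:screen}
Let $J\in\M$, $0<h\le1$, $\|u\|_\infty\le h/2$ and $\tau\ge1$. Let $I$ and $I'$ be disjoint intervals with $|I|=2^s\le|I'|$, let $B$ be a matrix supported on $I\times I'$, and set $X=\Re\langle\phi,B\phi\rangle$. Under $\nu_{J,u}$, we have
\begin{equation}\label{crude}
\|X\|_\tau\le C\tau\|B\|\sqrt{|I||I'|}.
\end{equation}
If in addition $m(h)\le\mu\le M$ and $\mu^2h2^s\ge\tau+(s+1)^{\gamma+1}$, then
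\begin{equation}\label{screened}
\|X\|_\tau\le C\mu\|B\|\sqrt{|I||I'|}.
\end{equation}
\end{lemma}

\proof
We may assume that $\|B\|\sqrt{|I||I'|}=1$. Let $q=|\Pi_I\phi|^2/|I|$ and $q'=|\Pi_{I'}\phi|^2/|I'|$. Then $|X|\le(q+q')/2$, so $\log\E e^{|X|/b}\le C\le C\tau$ by lemma~\ref{thm:moments}(b). With \eqref{norm1}, this proves \eqref{crude}.

For \eqref{screened}, we first work under $\nu_{J^I,u}$. Let $v$ be supported on $I$, and write $v=v'+v''$, where $v'$ retains the entries with $|v_x|\le h/2$. All fields on the segment from $u$ to $u+v'$ are bounded by $h$. By the definition of $m(h)$,
\[
\log Z(J^I,u+v')-\log Z(J^I,u)\le\mu\sum_x|v_x|\le\mu^2h|I|+|v|^2/h .
\]
By lemma~\ref{thm:moments}(c), passing from $u+v'$ to $u+v$ increases $\log Z$ by at most $C|v|^2/h$. Therefore
\[
\log\E_{J^I,u}\,e^{\Re\langle v,\phi\rangle}\le\mu^2h|I|+C|v|^2/h .
\]
Under $\nu_{J^I,u}$, the spins in $I$ are independent of the others. We may thus condition on the spins outside $I$ and take $v=\pm\lambda B\phi$, where $\lambda=c\mu h|I|$. Then $|v|^2/h\le c^2\mu^2h|I|\,q'$. Since $\mu^2h|I|/|I'|\le M^2$, lemma~\ref{thm:moments}(b) applies if the constant $c$ is small enough, and it gives
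\[
\log\E_{J^I,u}\,e^{\pm\lambda X}\le C\mu^2h|I| .
\]

It remains to restore the couplings between $I$ and its complement. We have $J=\xi J^I+(1-\xi)J'$, where $J'=J+t_0(J-J^I)$ and $\xi=t_0/(1+t_0)$. By H\"older's inequality,
\[
Z(J,u)\,\E_{J,u}e^{\pm\xi\lambda X}\le\big(Z(J^I,u)\,\E_{J^I,u}e^{\pm\lambda X}\big)^\xi Z(J',u)^{1-\xi}.
\]
By lemma~\ref{thm:moments}(d) and the assumption on $s$,
\[
\log\E_{J,u}e^{\pm\xi\lambda X}\le C\mu^2h|I|+C(s+1)^{\gamma+1}\le C'\mu^2h|I|,
\]
where we can take $C'\ge1$. The right-hand side is at least $\tau$, so \eqref{norm1} yields $\|X\|_\tau\le C'\mu/(c\xi)$. \qed

\subsection{Complex rotations: proof of theorem~\ref{thm:mag}}\label{sect:mag}

Suppose that $\sum1/K_j=\infty$ and let $\kappa_i=\max(i+1,K_{2i})$. By monotonicity and Cauchy's condensation test, $\sum1/\kappa_i=\infty$. Moreover, for all $i,j\ge0$,
\begin{equation}\label{kappa}
\kappa_i\le C(i+1)^\gamma,\qquad K_j\le C(1+|j-i|)^\gamma\kappa_i .
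\end{equation}
The second bound is clear if $j\le2i$, and otherwise it follows from $j<2(j-i)$.

\begin{lemma}\label{thm:step}
There is a constant $C_0\ge2$ with the following property. Let $r\ge0$ and $p\ge1$ be integers, $\mu=2^{-r}M$ and $g=\lceil C_0(r+1+\log p)\rceil$. If $m(2^{-p})\le\mu$ and
\begin{equation}\label{scales}
\sum_{i=p+g}^k\frac1{1+\mu\kappa_i}\ge C_0(r+1),
\end{equation}
then $m(2^{-k-g})\le\mu/2$.
\end{lemma}

\proof
Let $J\in\M$ and $\|u\|_\infty\le2^{-k-g}$, and write $\E=\E_{J,u}$. By translation, it suffices to bound $|\E\phi_{1/2}|$. We set $\tau=C_2(r+1)$. The constants $c\le1/10$ and $C_2\ge1$ are fixed below, independently of $C_0$, and $C_0$ is chosen last.

\medskip\noindent\emph{Step 1: the rotation.}
There is an integer $s_0\le p+C(r+1+\log p)$, with $C$ depending on $C_2$, such that $\mu^22^{s-p}\ge\tau+(s+1)^{\gamma+1}$ for all $s\ge s_0$. Lemma~\ref{thm:screen} with $h=2^{-p}$ then gives, for every $s\ge0$,
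\begin{equation}\label{both}
\|X\|_\tau\le C\epsilon_s\|B\|\sqrt{|I||I'|},\qquad\epsilon_s=\mu+\tau2^{(s_0-s)/4},
\end{equation}
where now $C$ does not depend on $C_2$. By \eqref{kappa}, if $C_0$ is large enough,
\begin{equation}\label{eps}
\kappa_i\epsilon_i\le1+\mu\kappa_i\qquad\text{for all }i\ge p+g .
\end{equation}
If $cC_0\ge C_2$, then by \eqref{scales} we can choose numbers $\alpha_i$ which vanish unless $p+g\le i\le k$ and satisfy
\[
0\le\alpha_i\le\frac c{1+\mu\kappa_i},\qquad\sum_i\alpha_i=\tau .
\]
Let $\chi(t)=\min(1,(2-t)_+)$ and $a_x=\sum_i\alpha_i\chi(2^{-i}|x|)$. Then $a_{1/2}=\tau$, and $a_x=0$ for $|x|>2^{k+1}$.

For fixed moduli $|\phi_x|$, the density \eqref{nu} extends to an entire periodic function of the arguments of the spins. As in \cite{MS}, we shift the argument of $\phi_x$ by $ia_x$. This replaces $\phi_x$ by $e^{-a_x}\phi_x$ and $\overline{\phi_x}$ by $e^{a_x}\overline{\phi_x}$. Taking absolute values and then integrating over the moduli, we obtain
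\[
|\E\phi_{1/2}|\le e^{-\tau}\,\E\Big[|\phi_{1/2}|\,e^{-\langle\phi,Q\phi\rangle+\Re\langle v,\phi\rangle}\Big],
\]
where
\[
Q_{xy}=\big(\cosh(a_x-a_y)-1\big)J_{xy},\qquad v_x=(\cosh a_x-1)u_x .
\]
If $C_0$ is large enough, $\sum|v_x|\le e^\tau2^{2-g}\le1$. By H\"older's inequality and lemma~\ref{thm:moments}(a),(c),
\begin{equation}\label{MS}
|\E\phi_{1/2}|\le Ce^{-\tau}\big(\E e^{-4\langle\phi,Q\phi\rangle}\big)^{1/4}.
\end{equation}

\noindent\emph{Step 2: the cost of the rotation.}
We claim that
\begin{equation}\label{cost}
\|\langle\phi,Q\phi\rangle\|_\tau\le C_1\sum_i\alpha_i^2\kappa_i\epsilon_i,
\end{equation}
with $C_1$ independent of $c$, $C_2$ and $C_0$. The diagonal of $Q$ vanishes, so $\langle\phi,Q\phi\rangle$ is a sum over Whitney pairs. Let $(D,D')$ be a pair of generation $j$, let $I\subseteq D$ be an interval with $2^s$ sites, and suppose that $a$ oscillates by at most $\sigma$ on $I\cup D'$. By \eqref{ad}, $\|\Pi_IQ\Pi_{D'}\|\le\sigma^2e^\sigma K_j2^{-j}$. Hence, by \eqref{both},
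\begin{equation}\label{block}
\|\Re\langle\phi,\Pi_IQ\Pi_{D'}\phi\rangle\|_\tau\le C\epsilon_s2^{(s-j)/2}K_j\sigma^2e^\sigma .
\end{equation}

Suppose first that neither $D$ nor $D'$ is next to the origin. The minimum of $|x|$ over $D\cup D'$ then lies in $(2^l,2^{l+1})$ for some $l\ge j$, and the maximum is less than $2^{l+3}$. So we can take $I=D$ and $\sigma=2^{j-l+2}(\alpha_l+\alpha_{l+1}+\alpha_{l+2})\le2$. There are at most $C2^{l-j}$ such pairs for given $j$ and $l$. Their total contribution is at most
\[
C\sum_i\alpha_i^2\sum_{j\le i}2^{j-i}\epsilon_jK_j\le C\sum_i\alpha_i^2\kappa_i\epsilon_i,
\]
because $K_j\le\kappa_i$ and $\epsilon_j\le2^{(i-j)/4}\epsilon_i$ for $j\le i$.

Suppose now that one of the two intervals, say $D$, is next to the origin. There is a bounded number of such pairs in each generation. If $j=0$, then $a$ is constant on the pair and there is no contribution. If $j\ge1$, then $2^j<|x|<2^{j+2}$ on $D'$. We cut $D$ into the intervals $D\cap\{2^s<|x|<2^{s+1}\}$ for $0\le s<j$, together with the site with $|x|=1/2$, for which we set $s=0$. For such a piece, we can take $\sigma=\sum_{i=s}^{j+1}\alpha_i$. With $d=j-s$, we have
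\[
\sigma^2e^\sigma\le(d+2)\,e^{(d+2)/10}\sum_{i=s}^{j+1}\alpha_i^2 .
\]
For $s\le i\le j+1$, we also have $K_j\le C(d+2)^\gamma\kappa_i$ by \eqref{kappa}, and $\epsilon_s\le2^{(d+1)/4}\epsilon_i$. Given $i$ and $d$, there are at most $d+2$ possible values of $s$. By \eqref{block}, the total contribution of these pairs is at most
\[
C\sum_i\alpha_i^2\kappa_i\epsilon_i\sum_{d\ge1}(d+2)^{\gamma+2}\big(2^{-1/4}e^{1/10}\big)^d .
\]
Since $2^{-1/4}e^{1/10}<1$, this proves \eqref{cost}.

\medskip\noindent\emph{Step 3: conclusion.}
Let $c=\min(1/10,1/(4C_1))$. By \eqref{eps} and the choice of $\alpha_i$, the right-hand side of \eqref{cost} is at most $C_1c\tau\le\tau/4$. By \eqref{norm2} and \eqref{MS}, $|\E\phi_{1/2}|\le Ce^{-3\tau/4}$. This is at most $2^{-r-1}M=\mu/2$ if $C_2$ is large enough. \qed

\medskip\noindent\emph{Proof of theorem~\ref{thm:mag}.}
Let $\mu_r=2^{-r}M$ and $p_0=1$. Given $p_r$, let $g_r=\lceil C_0(r+1+\log p_r)\rceil$, let $k_r$ be the smallest integer for which \eqref{scales} holds with these parameters, and set $p_{r+1}=k_r+g_r$. The integer $k_r$ exists because $\sum1/\kappa_i=\infty$. By lemma~\ref{thm:step} and induction, $m(2^{-p_r})\le\mu_r$ for all $r$. So it suffices to show that $p_r\le r^3$ for all large $r$.

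For $i\ge p_r$, we have $1/\kappa_i\le1/p_r$, and also
\[
\frac1{\kappa_i}=\frac{\mu_r+1/\kappa_i}{1+\mu_r\kappa_i}\le\frac{\mu_r+1/p_r}{1+\mu_r\kappa_i}.
\]
We use the second bound for $p_r+g_r\le i\le k_r$ and the first one otherwise. By the minimality of $k_r$,
\[
\sum_{p_r\le i<p_{r+1}}\frac1{\kappa_i}\le\frac{2g_r}{p_r}+\Big(\mu_r+\frac1{p_r}\Big)\big(C_0(r+1)+1\big).
\]
The left-hand side is not summable in $r$. The right-hand side would be summable if $p_r>r^3$ for all large $r$. Hence $p_r\le r^3$ for infinitely many $r$.

When $r$ is large, \eqref{kappa} gives $\mu_r\kappa_i\le1$ for all $i\le(r+1)^3$, so the terms of \eqref{scales} in this range are at least $1/2$. If moreover $p_r\le r^3$, it follows that
\[
p_{r+1}\le p_r+2g_r+2C_0(r+1)+1\le r^3+Cr\le(r+1)^3 .
\]
By induction, $p_r\le r^3$ for all large $r$. \qed

\subsection{The limit at the cut: proof of theorem~\ref{thm:strong}}\label{sect:strong}

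We fix $f$ as in theorem~\ref{thm:strong} and write $T_n=T_n(f)$ and $P_n=P_n(f)$. Constants may now depend on $f$. The aim is to show that $P_{2n}/P_n^2$ converges.

\begin{lemma}\label{thm:member}
There are $b_0$ and $K^0$, with $\sum1/K_j^0=\infty$, such that $T_n^{-1}\in\M(b_0,K^0)$ for all $n$.
\end{lemma}

\proof
We have $\min f\le T_n\le\max f$. Let $\Theta_t=\operatorname{diag}(e^{itx})$ and $J=T_n^{-1}$. Since $\Theta_tT_n\Theta_t^*=T_n(f(\cdot+t))$, the resolvent identity gives $\|\Theta_tJ\Theta_t^*-J\|\le C\omega(|t|)$. Take a Schwartz function $\zeta$ with integral $1$ whose Fourier transform is supported in $(-1,1)$. The entries of
\[
\widetilde J=\int_\R\Theta_{t/R}\,J\,\Theta_{t/R}^*\,\zeta(t)\,dt
\]
vanish for $|x-y|\ge R$. Since $\omega(|t|/R)\le(1+|t|)\omega(1/R)$, we have $\|J-\widetilde J\|\le C\omega(1/R)$. Taking $R=2^j$, we obtain \eqref{QL} with $K_j^0=C2^j\omega(2^{-j})$. This sequence is non-decreasing by concavity. It is $O((j+1)^\gamma)$ by \eqref{polylog}, and $\sum1/K_j^0=\infty$ by \eqref{Osgood}. \qed

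\medskip
Given $n,n'\ge1$, we place $T_{n+n'}$ on the sites $-n<x<n'$, and we use the subscripts $-$ and $+$ for the two sides of the origin. Let
\[
J^0=T_n^{-1}\oplus T_{n'}^{-1},\qquad J^1=T_{n+n'}^{-1},\qquad\Delta=J^1-J^0,\qquad J^t=J^0+t\Delta .
\]
With $\eta=1/(2b_0^2)$, the matrices $J^t$ for $-\eta\le t\le1+\eta$ all belong to $\M=\M(2b_0,2K^0)$. Theorem~\ref{thm:mag} applies to this class. Let $\Pi_R$ be the projection onto $\{|x|<R\}$ and define
\[
W=\langle\phi,\Delta\phi\rangle,\qquad W_R=\langle\Pi_R\phi,\Delta\Pi_R\phi\rangle .
\]

\begin{lemma}\label{thm:local}
Uniformly in $n$, $n'$ and $t\in[-\eta,1+\eta]$, we have $\E_{J^t}|W|\le C$ and $\E_{J^t}|W-W_R|\to0$ as $R\to\infty$.
\end{lemma}

\proof
By the Schur complement formula, $T_n^{-1}=J^1_{--}-J^1_{-+}(J^1_{++})^{-1}J^1_{+-}$, and similarly on the other side. Hence
\begin{equation}\label{W}
W=2\Re\langle\phi_-,J^1_{-+}\phi_+\rangle+\big|(J^1_{++})^{-1/2}J^1_{+-}\phi_-\big|^2+\big|(J^1_{--})^{-1/2}J^1_{-+}\phi_+\big|^2 .
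\end{equation}
The matrix $J^1_{-+}$ is the sum of the blocks $B=\Pi_DJ^1\Pi_{D'}$ over the Whitney pairs with $D<0<D'$. In generation $j$, there is a bounded number of such pairs. They lie in $\{|x|<2^{j+2}\}$, and $\|B\|\le K_j^02^{-j}$.

Let $p=\lfloor j/2\rfloor$. We apply lemma~\ref{thm:screen} with $u=0$, $\tau=1$, $h=2^{-p}$ and the value $\mu=C2^{-p^{1/3}}$ provided by theorem~\ref{thm:mag}. The assumptions of \eqref{screened} hold when $j$ is large, and we use \eqref{crude} for the remaining $j$. We obtain
\[
\E_{J^t}|\Re\langle\phi,B\phi\rangle|\le CK_j^0\,2^{-\lfloor j/2\rfloor^{1/3}} .
\]
By lemma~\ref{thm:moments}(a), we also have
\[
\big(\E_{J^t}|B\phi|^2\big)^{1/2}+\big(\E_{J^t}|B^*\phi|^2\big)^{1/2}\le CK_j^0\,2^{-j/2}.
\]
Both bounds are summable in $j$. They remain valid when $\phi$ is replaced by $\Pi_R\phi$, and this replacement does not affect the blocks with $2^{j+2}\le R$. As $\|(J^1_{\pm\pm})^{-1}\|\le b_0$, both claims follow from \eqref{W}. \qed

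\medskip
Since $\frac d{dt}\log Z(J^t)=-\E_{J^t}W$, lemma~\ref{thm:local} implies that
\begin{equation}\label{Zbound}
\big|\log Z(J^t)-\log Z(J^0)\big|\le C,\qquad-\eta\le t\le1+\eta .
\end{equation}
Consequently, the density $\rho=d\nu_{J^1}/d\nu_{J^0}$ satisfies $\E_{J^0}\rho^{1+\eta}+\E_{J^0}\rho^{-\eta}\le C$. Let $\vartheta=\eta/(1+\eta)$. By H\"older's inequality, for any measurable function $0\le F\le1$,
\begin{equation}\label{equiv}
\E_{J^1}F\le C(\E_{J^0}F)^\vartheta,\qquad\E_{J^0}F\le C(\E_{J^1}F)^\vartheta .
\end{equation}

In the next lemma, we label the sites by $1,\dots,n$ and write $\nu_n=\nu_{T_n^{-1}}$. The proof adapts the argument by equivalence of boundary conditions of \cite{BLP}.

\begin{lemma}\label{thm:halfline}
For every $k$, the law of $(\phi_1,\dots,\phi_k)$ under $\nu_n$ converges weakly as $n\to\infty$.
\end{lemma}

\proof
By lemma~\ref{thm:moments}(a), the measures $\nu_n$, viewed on $\C^{\mathbb N}$, form a tight sequence. We show that any two limit points $\nu$ and $\nu'$ coincide.

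\medskip\noindent\emph{The limit points have the same conditional laws.}
Under $\nu_n$, the conditional law of $(\phi_1,\dots,\phi_k)$ given the other spins is $\nu_{J',u}$. Here $J'$ is the upper left $k\times k$ block of $T_n^{-1}$, and $u_x=-2\sum_{y>k}(T_n^{-1})_{xy}\phi_y$. The half-infinite Toeplitz matrix $T_\infty$ is bounded and bounded below, so the finite section method converges: $T_n^{-1}\to T_\infty^{-1}$ entrywise. By \eqref{QL} and the Cauchy--Schwarz inequality,
\[
\sum_{y:\,|y-x|\ge2^l}|(T_n^{-1})_{xy}|\le C\sum_{j\ge l}K_j^0\,2^{-j/2}.
\]
With the moment bound, this shows that the tail of the series for $u_x$ is small in $L^1$, uniformly in $n$. Since $\nu_{J',u}$ depends continuously on $(J',u)$, we can pass to the limit. Thus, under every limit point, the conditional law is given by the same formula with $T_\infty^{-1}$ in place of $T_n^{-1}$.

\medskip\noindent\emph{A zero--one law.}
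Let $\Phi$ be a function of $\phi_1,\dots,\phi_k$ and $\Psi$ a function of $\phi_{k+1},\phi_{k+2},\dots$, both with values in $[0,1]$. Suppose first that they are continuous and depend on finitely many spins. We apply \eqref{equiv} with the cut placed after the site $k$, first to $\Psi$ and then to $\Phi\Psi$. This gives
\[
\nu_k(\Phi)\,\nu_n(\Psi)\le C\big((\nu_k\otimes\nu_{n-k})(\Phi\Psi)\big)^\vartheta\le C\,\nu_n(\Phi\Psi)^{\vartheta^2}.
\]
Passing to the limit, and then approximating in $L^1$, we obtain for all measurable $\Phi$ and $\Psi$,
\begin{equation}\label{mix}
\nu_k(\Phi)\,\nu(\Psi)\le C\,\nu(\Phi\Psi)^{\vartheta^2}.
\end{equation}
The constant does not depend on $k$, and the same bound holds for $\nu'$.

Suppose that a tail event $A$ satisfies $\nu(A)>0$ and $\nu'(A^c)>0$. Choose events $A_k$, depending only on $\phi_1,\dots,\phi_k$, such that $(\nu+\nu')(A\triangle A_k)\to0$. By \eqref{mix},
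\[
\nu_k(A_k^c)\,\nu(A)\le C\nu(A\setminus A_k)^{\vartheta^2}\to0,\qquad\nu_k(A_k)\,\nu'(A^c)\le C\nu'(A_k\setminus A)^{\vartheta^2}\to0 .
\]
This is impossible, because $\nu_k(A_k)+\nu_k(A_k^c)=1$. Therefore, every tail event has probability $0$ under both $\nu$ and $\nu'$, or probability $1$ under both.

\medskip\noindent\emph{Conclusion.}
Let $F$ be a bounded continuous function of finitely many spins. For large $k$, let $F_k$ be its conditional expectation given $(\phi_y)_{y>k}$, which is the same function for $\nu$ and $\nu'$. The tail function $\limsup_kF_k$ is almost surely equal to the same constant under both measures. By the backward martingale theorem, this constant equals both $\nu(F)$ and $\nu'(F)$. \qed

\medskip\noindent\emph{Proof of theorem~\ref{thm:strong}.}
We take $n'=n$. Reversing the order of the sites turns $T_n$ into its complex conjugate, so $\nu_n$ is invariant under $\phi_x\mapsto\overline{\phi_{n+1-x}}$. By lemma~\ref{thm:halfline}, the law of $\Pi_R\phi$ under $\nu_{J^0}=\nu_n\otimes\nu_n$ converges for every $R$. The entries of $\Delta$ converge as well, since $J^0$ and $J^1$ are built from the inverses of finite sections of Toeplitz and Laurent operators which are bounded and bounded below. Hence $W_R$ converges in law for every $R$.

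By lemma~\ref{thm:local}, it follows that $W$ converges in law under $\nu_{J^0}$. By \eqref{Zbound}, the variables $e^{-W}$ are bounded in $L^{1+\eta}$. Consequently,
\[
\frac{Z(J^1)}{Z(J^0)}=\E_{J^0}e^{-W}
\]
converges to a finite positive limit. By \eqref{polylog}, $f\in H^{1/2}$, so \eqref{Szego} holds. Using \eqref{Wick}, we conclude that
\[
\delta_n:=\log\frac{P_{2n}}{P_n^2}=\log\frac{Z(J^1)}{Z(J^0)}+\log\frac{(\det T_n)^2}{\det T_{2n}}
\]
converges to a finite limit $\delta$, and $\delta\ge0$ by \eqref{Lieb}. Finally, $2^{-i}\log P_{2^in}\to n\log\G(f)$ as $i\to\infty$, so that by telescoping,
\[
n\log\G(f)-\log P_n=\sum_{i\ge0}2^{-i-1}\delta_{2^in}\ \underset{n\to\infty}{\longrightarrow}\ \delta .
\]
This proves \eqref{strong} with $\Ec(f)=e^{-\delta}$. \qed

\appendix
\section{Appendix: Proof of the first limit theorem}\label{A:first}

By \eqref{monotone}, $(\min f)^n\le P_n(f)\le(\max f)^n$. By \eqref{Lieb}, $P_{n+n'}(f)\ge P_n(f)P_{n'}(f)$. Fekete's lemma then gives the first two equalities of proposition~\ref{thm:first}.

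We turn to the circulant matrices. For any $\epsilon>0$, there is a positive trigonometric polynomial $q$ with $(1-\epsilon)q\le f\le(1+\epsilon)q$. By \eqref{monotone}, it suffices to treat $q$. Let $d$ be its degree and $N>2d$. The matrices $\Circ_N(q)$ and $T_N(q)$ have the same diagonal entries $\widehat q_0$. Their difference is supported on $S\times S$, where $S$ consists of the first $d$ and the last $d$ indices, and its norm is at most $c=\max q$. Let $A$ be either of the two matrices and $A'$ the other one. Then $A'\le A+c\,\Pi_S$.

Denote by $A(R)$ the matrix $A$ without the rows and columns in $R$. By \eqref{Lieb}, $\per A\ge\widehat q_0^{\,|R|}\per A(R)$. Therefore
\[
\per A'\le\per(A+c\,\Pi_S)=\sum_{R\subseteq S}c^{|R|}\per A(R)\le(1+c/\widehat q_0)^{2d}\per A .
\]
The ratio of the two permanents is thus bounded above and below uniformly in $N$, and they have the same growth rate. \qed

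\end{document}
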